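\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Packings by equal polydisks]{Symplectic packings of four-manifolds by equal polydisks with logarithmic waste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a logarithmic error, how many copies of a given polydisk fit symplectically into a large four-manifold. In any compact connected symplectic four-manifold with smooth boundary, $k$ equal polydisks of a prescribed shape, for instance cubes, can cover all but a fraction $O(k^{-1}\log k)$ of the volume. Rectangular grids give only $O(k^{-1/2})$. When the target is a polydisk or a product of two surfaces the fraction is $O(k^{-1})$. In that case the largest number of disjoint unit cubes differs from the volume by a bounded amount, which is optimal. The proof combines a K\"ahler construction over lattice triangles with an explicit folding construction over trapezoids.
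\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of counting the disjoint symplectic images of a unit cube in a region of phase space comes from the work of Fefferman and Phong on the uncertainty principle \cite{FP}. It was one of the original motivations for the study of symplectic packings \cite{MP,LMS}. The subject then developed mainly around balls, which correspond to blow-ups. In dimension four we now know that sufficiently many equal balls fill any compact connected manifold with smooth boundary. Cubes and other polydisks have no such description, and Latschev, McDuff, and Schlenk single them out as a much less studied case \cite{LMS}. The obvious packings lose a layer along the boundary, and one would like to know how much of this loss is forced.

In Section \ref{sec:packing} we show that almost none of it is. In a dilate of a fixed manifold having volume $V$, a boundary layer has volume of order $\sqrt V$, while our packings lose $O(\log V)$. In a dilate of a polydisk they lose $O(1)$.

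In Section \ref{sec:prospects} we discuss what remains. We show that the logarithm cannot be removed by a better dissection of the kind we use, and we explain why our construction stops short of full packings.

\subsection{Packings of four-manifolds by equal polydisks}

We equip $\C^2$ with its standard symplectic form and write
\[
P(A,B)=\{\pi|z_1|^2\le A,\ \pi|z_2|^2\le B\},\qquad B(c)=\{\pi|z_1|^2+\pi|z_2|^2\le c\}.
\]
Volume is computed with $\frac12\omega\wedge\omega$, so these domains have volumes $AB$ and $c^2/2$. Up to scaling and exchanging the factors, every polydisk is $P(a,1)$ with $0<a\le1$. We fix such a number $a$ throughout. The case $a=1$ is that of cubes, since the interior of $P(1,1)$ is symplectomorphic to $(0,1)^4$.

\begin{definition}
Let $X$ be a symplectic four-manifold of finite volume. Let $N(X)$ be the largest integer $N$ such that, for every $\lambda<1$, the disjoint union of $N$ copies of $P(\lambda a,\lambda)$ embeds symplectically into $X$. The \emph{waste} of $X$ is
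\[
W(X)=\vol(X)-aN(X)\ge0 .
\]
The \emph{packing number} $p_k(X)$ is the supremum of $ka\lambda^2/\vol(X)$ over all $\lambda>0$ such that $k$ disjoint copies of $P(\lambda a,\lambda)$ embed symplectically into $X$.
\end{definition}

\begin{example}\label{ex:grid}
Let $a=1$ and let $c$ be an integer. The moment triangle of $B(c)$ contains $c(c-1)/2$ unit squares of the standard grid, and an open cube lies over each of them. Hence $W(B(c))\le c/2$. In terms of packing numbers this gives $1-p_k(B(1))=O(k^{-1/2})$.
\end{example}

For balls in place of polydisks, Biran \cite{B1,B2} proved \emph{packing stability}, meaning that $p_k=1$ for all large $k$, for the four-ball and for closed four-manifolds with rational symplectic class. Buse, Hind, and Opshtein \cite{BHO} removed the rationality assumption, and Edtmair \cite{E} allowed a smooth boundary. Cristofaro-Gardiner and Hind \cite{CGH} showed that stability can fail for open targets.

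The corresponding questions for other convex shapes were raised in \cite{CHLS}. For polydisks it is classical that $p_k\to1$; see \cite{MP,S}. Entov and Verbitsky \cite{EV} obtained full packings by equal polydisks of K\"ahler tori whose symplectic class is not proportional to a rational class, and \cite{LMS} contains full fillings of certain rational tori. For the ball we know of no published rate better than that of Example \ref{ex:grid}. Our first result is the following.

\begin{theorem}\label{thm:ball}
There is a constant $C=C(a)$ such that $W(B(c))\le C\log(2+c)$ for all $c>0$.
\end{theorem}

Together with Edtmair's theorem, this gives the same estimate for general targets.

\begin{theorem}\label{thm:general}
Let $(X,\omega)$ be a compact connected symplectic four-manifold with smooth, possibly empty, boundary. There is a constant $C=C(a,X,\omega)$ such that
\[
W(X,\lambda\omega)\le C\log(2+\lambda)\quad\text{for all }\lambda>0,
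\qquad
p_k(X,\omega)\ge1-\frac{C\log k}{k}\quad\text{for all }k\ge2 .
\]
\end{theorem}

When the target is a product, we can remove the logarithm.

\begin{theorem}\label{thm:polydisk}
For every $\Lambda\ge1$ there is a constant $C=C(a,\Lambda)$ such that $W(P(A,B))\le C$ for all real $A,B>0$ with $\Lambda^{-1}\le A/B\le\Lambda$. Consequently $1-p_k(X)=O(k^{-1})$ whenever $X$ is a polydisk or a product of two compact connected symplectic surfaces.
\end{theorem}

\begin{remark}
Theorem \ref{thm:polydisk} applies in particular to the cube, to $S^2\times S^2$, and to the standard four-torus. Its bound on $W$ cannot be improved to $o(1)$, because $N$ is an integer while the volume varies continuously. We do not prove packing stability for polydisks. That would require the waste to vanish whenever the volume is a large integer multiple of $a$, and it remains open.
\end{remark}

\subsection{Comparison with product packings and known obstructions}

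The loss in Example \ref{ex:grid} cannot be avoided by rearranging the two coordinate planes separately. Call a packing of $B(c)$ a \emph{product packing} if each polydisk is embedded by a product of two area preserving maps.

\begin{lemma}
If $B(c)$ has a product packing by $N$ copies of $P(\lambda,\lambda)$ for every $\lambda<1$, then $N\le c^2/2-\lfloor c\rfloor/2$.
\end{lemma}

\begin{proof}
Fix $z_2$ with $\pi|z_2|^2=c-x$. The cubes which meet $\C\times\{z_2\}$ do so in disjoint sets of area $\lambda$ inside a disk of area $x$, so there are at most $\lfloor x/\lambda\rfloor$ of them. Integrating over $z_2$ gives $N\lambda\le\int_0^c\lfloor x/\lambda\rfloor\,dx$. Now let $\lambda\to1$.
\end{proof}

For a small number of polydisks there is rigidity beyond the volume constraint. Hind and Lisi \cite{HL} proved that an embedding of $P(2,1)$ into $B(c)$ forces $c\ge3$. Hutchings \cite{H} obtained many obstructions of this kind from lattice point counts and genus bounds in embedded contact homology. Coyne \cite{C} extended that method to disjoint unions and showed, for example, that two unit cubes also force $c\ge3$. By Theorem \ref{thm:ball}, no obstruction can lower the number of unit cubes in $B(c)$ below the volume bound by more than $O(\log c)$.

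\begin{remark}
Theorem \ref{thm:polydisk} has a Euclidean counterpart. Erd\H os and Graham \cite{EG} used slightly tilted stacks to pack a square of side $x$ by unit squares with waste $O(x^{7/11})$. Roth and Vaughan \cite{RV} showed that the waste is at least of order $x^{1/2}$ when $x\in\Z+\frac12$. We borrow the idea of tilted stacks. The difference is that in the symplectic setting the slivers left between the stacks can be reassembled into new polydisks.
\end{remark}

\subsection{Review of action-angle regions, shears, and folding}

Regions in the plane are understood to be open. For a bounded region $\Omega$ in the $(t,u)$-plane, let
\[
T(\Omega)=\{(t,q,u,p)\mid (t,u)\in\Omega,\ q,p\in\R/\Z\},\qquad \omega=dt\wedge dq+du\wedge dp .
\]
Let $Z(\Omega)\subset T(\Omega)$ be the part where $q\ne0$; there we regard $q$ as a number in $(0,1)$. Both spaces have volume equal to the area of $\Omega$. The symplectomorphism type of $T(\Omega)$ is unchanged when $\Omega$ is moved by $GL_2(\Z)$ or by a translation. For any real $k$, the \emph{shear}
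\begin{equation}\label{eq:shear}
\sigma_k(t,q,u,p)=(t+ku,\ q,\ u,\ p-kq)
\end{equation}
is a symplectomorphism from $Z(\Omega)$ to $Z(\Omega')$, where $\Omega'$ is the image of $\Omega$ under $(t,u)\mapsto(t+ku,u)$. The use of such coordinates for packings goes back to Traynor \cite{T}; see also \cite{S}.

Let $\Sigma$ be the triangle with vertices $(0,0),(1,0),(0,1)$. Then $T(c\Sigma)$ is a subset of full volume in $B(c)$, and $T((0,A)\times(0,B))$ is a subset of full volume in $P(A,B)$.

We use two elementary facts repeatedly. First, if $U_1,\dots,U_m$ embed disjointly into $X$, then
\begin{equation}\label{eq:dissect}
W(X)\le\sum_iW(U_i)+\Big(\vol(X)-\sum_i\vol(U_i)\Big).
\end{equation}
Second, a connected surface of area $A$ contains disjoint closed disks of any prescribed areas with sum less than $A$. Hence a product of two connected surfaces can be cut into polydisks along a grid.

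The next lemma is a form of the lifting step in symplectic folding \cite{LM,S}.

\begin{lemma}\label{lem:lift}
Let $H_v$, $v\in[v_-,v_+]$, be a smooth family of nonnegative functions, supported in a fixed compact subset of $(t_-,t_+)$, whose integrals are all equal. Given $q_0<q_1$, put
\[
D_v=\{t_-\le t\le t_+,\ q_0\le q\le q_1+H_v(t)\},\qquad g_v(t)=\int_{t_-}^t\partial_vH_v(t')\,dt' .
\]
There is a symplectic embedding of $D_{v_-}\times[v_-,v_+]\times\R$ into $\R^4$ which takes each point $(y,v,p)$ to a point $(y',v,p')$ with $y'\in D_v$ and $|p'-p|\le\max|g_v|$.
\end{lemma}

\begin{proof}
Choose $\chi\colon\R\to[0,1]$ equal to $0$ near $(-\infty,q_0]$ and to $1$ near $[q_1,\infty)$, and let $G_v(t,q)=g_v(t)\chi(q)$. The bounded vector field $(-\partial_qG_v,\partial_tG_v)$ generates an area preserving isotopy $\phi_v$ with $\phi_{v_-}=\mathrm{id}$. This isotopy fixes the three straight sides of $D_{v_-}$. It moves points with $q\ge q_1$ vertically with velocity $\partial_vH_v$. Hence $\phi_v(D_{v_-})=D_v$. The map
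\[
(y,v,p)\mapsto\big(\phi_v(y),\ v,\ p+G_v(\phi_v(y))\big)
\]
is an embedding. It pulls $dt\wedge dq$ back to $dt\wedge dq-dv\wedge d(G_v\circ\phi_v)$, and it pulls $dv\wedge dp$ back to $dv\wedge dp+dv\wedge d(G_v\circ\phi_v)$. So it is symplectic.
\end{proof}

The only deep result that we quote is the following. It is needed for Theorem \ref{thm:general} alone.

\begin{theorem}[Edtmair \cite{E}]\label{thm:edtmair}
Let $X$ be a compact connected symplectic four-manifold with smooth, possibly empty, boundary. For every sufficiently large integer $m$, the disjoint union of $m$ copies of $B(c)$ embeds symplectically into $X$ whenever $mc^2/2<\vol(X)$.
\end{theorem}

\begin{remark}
For a planar region $\Omega$ we abbreviate $W(T(\Omega))$ to $W(\Omega)$. The letter $C$ denotes a constant which may change from line to line and may always depend on $a$. The \emph{lattice length} of an integer vector is the greatest common divisor of its entries.
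\end{remark}

\section{Packing polydisks into toric regions}\label{sec:packing}

We will cut moment polygons into pieces of two kinds, each of which has bounded waste.
\begin{enumerate}
\item Lattice triangles whose edges have bounded lattice length. These are treated in Section \ref{sec:triangle} by concentrating a K\"ahler form along a nodal curve.
\item Trapezoids of integer width, with comparable width and height, whose top edge drops by at most one unit. These are treated in Sections \ref{sec:tiles} and \ref{sec:collect} by an explicit construction.
\end{enumerate}
The sides of the moment triangle of a large ball have large lattice length, so they must be lined with pieces of the second kind. In Section \ref{sec:edge} we do this with logarithmically many pieces. The theorems are deduced in Section \ref{sec:proofs}.

\subsection{Polydisks over lattice triangles}\label{sec:triangle}

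\begin{proposition}\label{prop:triangle}
Let $\Delta$ be a lattice triangle with $g$ interior and $b$ boundary lattice points. If $g\ge1$, then $P(\lambda g,\lambda)$ embeds symplectically into $T(\Delta)$ for every $\lambda<1$. In all cases $W(\Delta)\le b/2$.
\end{proposition}

Producing embeddings from a singular curve dual to the symplectic class is an idea of Opshtein \cite{O}. In Step 3 we glue potentials in the manner of Witt Nystr\"om \cite{WN}.

\begin{proof}
By Pick's formula $\Delta$ has area $g+b/2-1$. The first assertion gives $N(T(\Delta))\ge\lfloor g/a\rfloor$ and hence implies the second, which is trivial when $g=0$. So assume $g\ge1$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

\smallskip\noindent\emph{Step 1: a line arrangement.}
Let the vertices of $\Delta$ be $0,m_1,m_2$. Let $\mathsf A$ be the matrix with columns $m_1,m_2$, and let $n=|\det\mathsf A|$. The map $(x,\vartheta)\mapsto(\mathsf Ax/n,\ n(\mathsf A^{T})^{-1}\vartheta)$ is an $n$-fold symplectic covering $T(n\Sigma)\to T(\Delta)$ with deck group
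\[
G=\big\{(\langle m_1,y\rangle/n,\ \langle m_2,y\rangle/n)\ \big|\ y\in\Z^2\big\}\subset(\R/\Z)^2 .
\]
Identify $T(n\Sigma)$ with $((\C^*)^2,n\,dd^c\Psi_0)$, where $\Psi_0=\log(1+|z_1|^2+|z_2|^2)$. Elements of $G$ then act as pairs $\gamma=(\gamma_1,\gamma_2)$ of unit complex numbers.

The homomorphism $\gamma\mapsto\gamma_1$ has image of order $n/l_1$, where $l_1$ is the lattice length of $m_1$. Its kernel therefore has order $l_1$. In the same way, the subgroups $\{\gamma_2=1\}$ and $\{\gamma_1=\gamma_2\}$ have orders equal to the lattice lengths of the other two edges. Call $\gamma$ \emph{regular} if $1,\gamma_1,\gamma_2$ are distinct. There are $n-b+2=2g$ regular elements.

Let $\ell_\gamma=1+\gamma_1z_1+\gamma_2z_2$ and $C_\gamma=\{\ell_\gamma=0\}\cap(\C^*)^2$. For $\gamma\ne1$, the curves $C_1$ and $C_\gamma$ meet transversely in one point if $\gamma$ is regular, and are disjoint otherwise. No three of the curves pass through one point, because $1+y_1+y_2=0$ has at most two solutions with $|y_1|$ and $|y_2|$ prescribed. So $C_1$ carries $2g$ distinct crossing points. They fall into $g$ pairs $\{z,\gamma z\}$ with $z\in C_1\cap C_\gamma$, and these are the only pairs of points of $C_1$ in a common $G$-orbit.

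Choose a smooth closed disk $D\subset C_1$ which contains one point of each pair in its interior and misses the other. A neighborhood of $D$ then injects into $(\C^*)^2/G$.

\smallskip\noindent\emph{Step 2: a polydisk along $D$.}
For $\eta>0$ the function
\[
\Phi_\eta=\sum_{\gamma\in G}\log\big(|\ell_\gamma|^2+\eta^2(1+|z_1|^2+|z_2|^2)\big)
\]
is smooth, strictly plurisubharmonic, and $G$-invariant. Fix $\eps>0$. We claim that for small $\eta$ the quotient $((\C^*)^2,dd^c\Phi_\eta)/G$ contains $P(g-\eps,1-3\eps)$.

Parametrize $C_1$ affinely as $z(w)$, and let $w_1,\dots,w_g$ be the crossing points in $D$. By interpolation, choose a polynomial vector field $\nu(w)$ with $d\ell_1(\nu)=1$ such that $\nu(w_i)$ is tangent to the second line through $z(w_i)$. Then $(w,\xi)\mapsto z(w)+\xi\nu(w)$ gives holomorphic coordinates near $D$. In them $\ell_1=\xi$, and every other $\ell_\gamma$ is either nowhere zero or a nowhere zero multiple of some $w-w_i$.

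Put $\xi=\eta\zeta$ and work on $V=D\times\{|\zeta|\le R\}$, where $R$ is large and independent of $\eta$. Up to pluriharmonic terms and an error which is $O(\eta^2)$ in $C^2$, the function $\Phi_\eta$ equals
\[
\log\big(|\zeta|^2+b_0(w,\eta\zeta)\big)+\sum_{i=1}^g\log\big(|w-w_i|^2+\eta^2b_i(w,\eta\zeta)\big).
\]
Here the $b_i$ are smooth and positive, and $b_0(w,0)=1+|z(w)|^2$. We compare this with the model
\[
\Phi'_\eta=\log\big(|\zeta|^2+b_0(w,0)\big)+\sum_{i=1}^g\log\big(|w-w_i|^2+\eta^2b_i(w_i,0)\big).
\]
Let $r_i=(|w-w_i|^2+\eta^2)^{1/2}$. The K\"ahler metric of $dd^c\Phi'_\eta$ on $V$ is comparable, uniformly in $\eta$, to
\[
|d\zeta|^2+\Big(1+\sum_i\eta^2r_i^{-4}\Big)|dw|^2 .
\]
The first terms of the two potentials differ by $O(\eta)$ in $C^2$. The $i$th terms differ by
\[
\log\left(1+\eta^2\,\frac{b_i(w,\eta\zeta)-b_i(w_i,0)}{|w-w_i|^2+\eta^2b_i(w_i,0)}\right).
\]
This function and its $\zeta$-derivatives are $O(\eta^2/r_i)$, and each $w$-derivative costs a factor $O(1/r_i)$. A unit vector has $|dw|=O(\min(1,r_i^2/\eta))$. So the first and second derivatives along unit vectors are bounded by a constant times
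\[
\frac{\eta^2}{r_i}\Big(1+\min\Big(\frac1{r_i},\frac{r_i}{\eta}\Big)\Big)^2=O(\sqrt\eta),
\]
as one sees by treating $r_i\le\sqrt\eta$ and $r_i\ge\sqrt\eta$ separately. Thus $d^c(\Phi_\eta-\Phi'_\eta)$ and $dd^c(\Phi_\eta-\Phi'_\eta)$ both have norm $O(\sqrt\eta)$. The Moser isotopy along the segment from $dd^c\Phi_\eta'$ to $dd^c\Phi_\eta$ therefore moves points by $O(\sqrt\eta)$. It now suffices to find the polydisk for the model form, inside a compact subset of the interior of $V$ which does not depend on $\eta$.

Let $\mu=|\zeta|^2/(|\zeta|^2+b_0(w,0))$, $\vartheta=\arg\zeta/2\pi$, and $\alpha=d^c\log b_0(w,0)$. Then
\[
dd^c\Phi'_\eta=d\mu\wedge(d\vartheta-\alpha)+(1-\mu)\,d\alpha+\tau_\eta ,
\]
where $d\alpha$ and $\tau_\eta$ are area forms on $D$. Fix a closed disk $D'$ in the interior of $D$ which contains all the $w_i$ in its interior. Then $\int_{D'}\tau_\eta\to g$ as $\eta\to0$. We take $R$ so large that $\mu\le1-\eps$ implies $|\zeta|<R$.

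Let $(E,\omega_E)$ be a closed disk of area $g-\eps$. For small $\eta$, Moser's argument with parameters gives a smooth family of area preserving embeddings
\[
\iota_\mu\colon E\to\big(D',(1-\mu)\,d\alpha+\tau_\eta\big),\qquad \eps\le\mu\le1-\eps .
\]
The map $(y,\mu,\vartheta)\mapsto(\iota_\mu(y),\mu,\vartheta)$ pulls the model form back to $\omega_E+d\mu\wedge(d\vartheta+\beta_\mu)$ for certain one-forms $\beta_\mu$ on $E$. Since the pullback is closed, each $\beta_\mu$ is closed, hence exact. We remove it by adding a function of $(y,\mu)$ to $\vartheta$. This embeds the product of $E$ with an annulus of area $1-2\eps$, and the claim follows.

\smallskip\noindent\emph{Step 3: return to the toric form.}
Fix $\eta$ as above. For $s>0$ let
\[
\Psi=(n+s)\Psi_0-\tfrac s3\log|z_1z_2|^2 .
\]
The difference $\Phi_\eta-n\Psi_0$ is bounded, while $\Psi-n\Psi_0\to+\infty$ outside compact subsets of $(\C^*)^2$. For large $K$, a regularized maximum \cite[Ch.~I, \S5]{D} of $\Phi_\eta$ and $\Psi-K$ is therefore equal to $\Phi_\eta$ near our polydisk and to $\Psi-K$ outside a compact set. It is smooth, $G$-invariant, and strictly plurisubharmonic. A compactly supported Moser isotopy of $(\C^*)^2/G$ takes its K\"ahler form to $dd^c\Psi=(n+s)\,dd^c\Psi_0$. So $P(g-\eps,1-3\eps)$ embeds into $(T(\Delta),(1+s/n)\omega)$. As $\eps$ and $s$ are arbitrarily small, we are done.
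\end{proof}

\subsection{Tilted stacks over trapezoids}\label{sec:tiles}

This subsection and the next prove the following statement, which is the heart of the paper.

\begin{proposition}\label{prop:trapezoid}
Let $\Lambda\ge1$, let $M$ be a positive integer, and let $\rho\in[M/\Lambda,\Lambda M]$. Let $f\colon[0,M]\to[\rho,\rho+1]$ be continuous and monotone, and put $\Omega_f=\{0<t<M,\ 0<u<f(t)\}$. Then
\[
W(Z(\Omega_f))\le C(a,\Lambda).
\]
\end{proposition}

We call the $(t,q)$-plane the \emph{base} and the $(u,p)$-cylinder the \emph{fiber}. The idea is to stack polydisks in columns, and to let a polydisk which does not fit at the top of one column continue at the bottom of the next. For its two parts to have the same base, the stacks must be tilted. Tilting leaves a sliver beside every polydisk, and the slivers have total volume of order $M$. We then recover nearly all of this volume with two long folded polydisks.

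We may assume that $M$ is large in terms of $a$ and $\Lambda$, since otherwise the volume is bounded. Let $K$ be the smallest even integer with $K\ge4\Lambda$, and set
\begin{equation}\label{eq:params}
J=M-K,\qquad d=\frac K{2J},\qquad L=\frac MJ=1+2d,\qquad\delta=\frac L\rho .
\end{equation}
Then $2\delta\le d$ and $d\rho\le C(\Lambda)$. In particular we may assume that $d<a/100$. The \emph{$j$th column} is the set $jL<t<(j+1)L$, for $0\le j<J$. Let $f_j$ be the minimum of $f$ on $[jL,(j+1)L]$, and put $x_j=f_0+\dots+f_{j-1}$, with $x_0=0$. Finally let $0<\eps<\delta/10$. This last parameter will tend to zero with all the others fixed.

For each integer $k\ge0$ with $(k+1)a\le x_J$ we define a \emph{tile}. Let $j$ be determined by $x_j\le ka<x_{j+1}$, and put
\[
u_k=ka-x_j,\qquad t_k=jL+\delta+\delta u_k,\qquad R_k=[t_k+\eps,\ t_k+1-\eps]\times[3\eps,1-3\eps].
\]
If $u_k+a\le f_j$, we call the tile \emph{plain} and set $F_k=(u_k,u_k+a)\times(\eps,1)$. Otherwise $j\le J-2$. We then call the tile \emph{wrapped} and let $F_k$ be the union of
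\[
(u_k,f_j)\times(0,1),\qquad(0,u_k+a-f_j)\times(0,1),\qquad(0,f_j)\times(0,\eps).
\]
These three sets are its \emph{top}, \emph{bottom}, and \emph{neck}. In both cases the tile is $\sigma_{-\delta}(R_k\times F_k)$, where $\sigma$ is the shear \eqref{eq:shear}. The set $F_k$ is open and connected with area at least $(1-\eps)a$. So for any given $\lambda<1$, each tile contains $P(\lambda a,\lambda)$ once $\eps$ is small.

\begin{lemma}\label{lem:tiles}
The tiles are pairwise disjoint and lie in $Z(\Omega_f)$. Their necks lie in $\{0<p<2\delta\}$. Every other point of a tile satisfies $\dist(t,L\Z)\ge\eps$.
\end{lemma}

\begin{proof}
At height $u$, the $k$th tile has
\begin{equation}\label{eq:position}
t-jL\ \in\ \delta-\delta(u-u_k)+[\eps,1-\eps].
\end{equation}
If $|u-u_k|\le1$, this interval is contained in $[\eps,L-\eps]$. So plain tiles and tops lie in column $j$, below height $f_j$. On a bottom we have $f_j-a<u_k-u<f_j$, and so $|u_k-u-\rho|<1$. Since $\delta\rho=L$, it follows that $t-(j+1)L\in[\eps,L-\eps]$. Thus the bottom lies in column $j+1$, and its heights are those below the first $u_{k'}$ belonging to that column. Consequently the plain tiles, the top, and the bottom in any one column occupy disjoint ranges of $u$.

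A point of a neck with $u\ge u_k-1$ lies in column $j$, below height $f_j$. Any other point of the neck has $u<\rho$ and $jL<t<(j+2)L$. So the necks lie in $Z(\Omega_f)$. The shear increases $p$ by less than $\delta$, which gives the bound on $p$.

Before the shear, the necks have $p<\eps$ and the plain tiles have $p>\eps$, so these are disjoint. Finally, there is at most one wrapped tile for each $j$, and it satisfies $(j+1)L<t_k<(j+1)L+2\delta$. Since $L-2\delta>1$, distinct wrapped tiles have disjoint rectangles $R_k$.
\end{proof}

\subsection{Recovering the slivers}\label{sec:collect}

We now construct the two long polydisks, which we call \emph{collectors}. The first follows the slivers on both sides of each stack. At a height where one tile ends and the next begins, the free space jumps from one side of the stack to the other. To get past this jump, the first collector briefly uses base area belonging to the second. At such heights both collectors are narrowed in the $p$-direction, so they miss each other.

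\begin{proof}[Proof of Proposition \ref{prop:trapezoid}]
\emph{Step 1: profiles.}
Choose smooth functions $o,e\colon\R\to[0,1]$ such that
\begin{itemize}
\item $o=1$ on $[\eps,1-\eps]$, and $o$ is supported in $[\eps/2,1-\eps/2]$;
\item $e=1$ on $[\eps/2,1+d-\eps/2]$, and $e$ is supported in $[\eps/4,1+d-\eps/4]$.
\end{itemize}
For $0\le s\le a$ let
\[
h_s(t)=e(t)-o(t-\delta+\delta s).
\]
This function takes values in $[0,1]$ and vanishes on $\delta-\delta s+[\eps,1-\eps]$. Its integral $m$ does not depend on $s$ and lies in $[d,d+2\eps]$. Choose two more smooth functions with values in $[0,1]$:
\begin{itemize}
\item $h_*$, supported in $(1+\delta,L-\eps/4)$, with integral $m$;
\item $h_B$, supported in $(1+d,L-\eps/4)$, with integral $d-\eps$.
\end{itemize}
There is room for $h_*$ because $2d-\delta\ge3d/2$. Extend $h_s$, $h_*$, and $h_B$ from $[0,L]$ to $[0,M]$ with period $L$.

Let $\kappa=40d$, so that $\kappa<a/2$. Call a number $v$ \emph{ordinary} if $\dist(v,a\Z)\ge\kappa$. Choose a smooth function $\psi\colon\R\to[0,1]$ which equals $1$ near $a\Z$, vanishes at all ordinary $v$, and satisfies $|\psi'|\le2/\kappa$. Let $s(v)\in[0,a)$ be the residue of $v$ modulo $a$. Then
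\[
H_v=(1-5\eps)\big((1-\psi(v))\,h_{s(v)}+\psi(v)\,h_*\big),\qquad 1\le v\le\rho-2,
\]
is a smooth family, and its integral over each column is independent of $v$. On $[0,L]$ we have $\big|\int_0^t\partial_sh_s\big|\le\delta$ and $\big|\int_0^t(h_*-h_s)\big|\le m\le2d$. Hence the function $g_v$ of Lemma \ref{lem:lift} satisfies
\begin{equation}\label{eq:flux}
|g_v|\le\delta+\tfrac1{10}\ \text{ for all }v,\qquad |g_v|\le\delta\ \text{ for ordinary }v .
\end{equation}

\smallskip\noindent\emph{Step 2: two disjoint collectors.}
In the base, with $\eps/8\le t\le M-\eps/8$, consider the disks
\[
D_v=\{\eps\le q\le2\eps+H_v(t)\},\qquad D_B=\{1-2\eps-(1-5\eps)h_B(t)\le q\le1-\eps\}.
\]
For ordinary $v$ they are disjoint, since $h_{s(v)}$ and $h_B$ have disjoint supports. As $\eps\to0$, both areas tend to $Jd=K/2$, which is an integer.

In the fiber, let $F_0$ be the set of $(v,p)$ such that $v\in[1,\rho-2]$ is ordinary and $4\delta\le p\le1-4\delta$. Put
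\[
F_A=F_0\cup\big([1,\rho-2]\times[0.3,0.4]\big),\qquad F_B=F_0\cup\big([1,\rho-2]\times[0.6,0.7]\big).
\]
These sets have connected interiors. Their areas are at least $\rho-C(a,\Lambda)$, because $\kappa\rho$ and $\delta\rho$ are bounded.

Let $\mathcal A$ be the image of $D_1\times F_A$ under the embedding of Lemma \ref{lem:lift}, and let $\mathcal B=D_B\times F_B$. At an ordinary height $v$, these two sets are disjoint in the base. At any other height, \eqref{eq:flux} shows that $\mathcal A$ has $0.15\le p\le0.55$, while $\mathcal B$ has $p\ge0.6$. So $\mathcal A\cap\mathcal B=\emptyset$. By \eqref{eq:flux} again, both project into the rectangle $[1,\rho-2]\times[3\delta,1-3\delta]$ of the fiber.

\smallskip\noindent\emph{Step 3: matching the collectors to the stacks.}
The collectors were built for tiles which begin at heights in $a\Z$. The tiles in column $j$ begin at heights in $\beta_j+a\Z$, where $\beta_j\in[0,a)$ and $\beta_j\equiv-x_j\pmod a$. We correct this column by column. Let
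\[
Q_j=[jL+\eps/4,\ (j+1)L-\eps/4]\times[\eps/2,1-\eps/2].
\]
Let $\chi_j(t,q)$ equal $1$ near $Q_j$ and have compact support in $(jL,(j+1)L)\times(0,1)$. Let $Y(u,p)$ be a function with compact support in $(0,\rho)\times(2\delta,1)$ whose Hamiltonian vector field is $\partial_u$ on $[1,\rho-1]\times[3\delta,1-3\delta]$. Let $\Gamma$ be the time-one map of the Hamiltonian $\sum_j\beta_j\chi_jY$.

The sets $\Gamma(\mathcal A)$ and $\Gamma(\mathcal B)$ are disjoint. They lie in the part of $Z(\Omega_f)$ where $u<\rho$ and $2\delta<p<1$, so they miss all necks. By Lemma \ref{lem:tiles}, any other intersection with a tile would lie over some $Q_j$.

The flow preserves the set of points lying over $Q_j$, and there it moves the collectors by the translation $u\mapsto u+\beta_j$. So a point of $\Gamma(\mathcal A\cup\mathcal B)$ over $Q_j$ has height $u=v+\beta_j\in[1,\rho-1)$, and its base point lies in $D_v\cup D_B$. No top or bottom reaches these heights. If the point lay in a plain tile, we would have $u-u_k=s(v)$. By \eqref{eq:position}, the functions $h_{s(v)}$, $h_*$, and $h_B$ would all vanish at its $t$-coordinate. This forces $q\le2\eps$ or $q\ge1-2\eps$, whereas tiles have $3\eps\le q\le1-3\eps$. Hence the collectors miss all the tiles.

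\smallskip\noindent\emph{Step 4: the count.}
There are $\lfloor x_J/a\rfloor$ tiles. Given $\lambda<1$ and taking $\eps$ small, each collector contains $\frac K2\lfloor(\rho-C)/a\rfloor$ disjoint copies of $P(\lambda a,\lambda)$. Therefore
\[
aN(Z(\Omega_f))\ge x_J+K\rho-C(a,\Lambda).
\]
On the other hand, $f$ is monotone with total variation at most $1$. Using \eqref{eq:params} and $x_J\le J(\rho+1)$, we get
\[
\vol(Z(\Omega_f))\le L(x_J+1)\le x_J+K(\rho+1)+L .
\]
The difference is bounded in terms of $a$ and $\Lambda$.
\end{proof}

\subsection{Dissection along a rational edge}\label{sec:edge}

Let $\Delta(n,h)$ be the triangle with vertices $(0,0),(n,0),(1,h)$. For $0\le\theta<2$, let $\Delta_\theta(n,h)$ be the region obtained by attaching the strip $[0,n]\times[-\theta,0]$ to its lower side. The strip will absorb the fractional part of the size of the ball.

\begin{lemma}\label{lem:edge}
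Let $n$ be even, let $h$ be a power of $2$, and suppose that $2h\le n\le40h+10$. Then $W(\Delta_\theta(n,h))\le C\log(2h)$, where $C$ depends only on $a$.
\end{lemma}

\begin{proof}
For $h\le16$ the area is bounded, so let $h\ge32$. Choose $m\equiv2\pmod4$ with $n/2-5<m\le n/2-1$. The pair $(n-m,h/2)$ again satisfies the hypotheses. By induction it suffices to prove that
\begin{equation}\label{eq:recursion}
W(\Delta_\theta(n,h))\le W(\Delta_\theta(n-m,h/2))+C .
\end{equation}
Consider the lattice points
\begin{gather*}
P_0=(0,0),\quad P_1=(2,0),\quad P_2=(m,0),\quad P_3=(n,0),\quad S=(1,h),\\
E=(3,h/2),\quad E'=(3,h/2+1),\quad F=(m+1,h/2).
\end{gather*}
The points $E$, $E'$, and $F$ are interior to $\Delta(n,h)=P_0P_3S$. This triangle is the non-overlapping union of the pentagon $\Pi=P_1P_2FE'E$, the triangle $P_2P_3F$, and the five triangles
\[
P_0P_1E,\qquad P_0ES,\qquad EE'S,\qquad E'FS,\qquad FP_3S .
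\]
Every edge of these five triangles has lattice length at most $2$. For the edges $P_0E$, $FS$, $FP_3$, and $P_3S$, this holds because $h$ is a power of $2$ while $3$, $m/2$, $n-m-1$, and $n-1$ are odd. Each remaining edge vector has an entry equal to $\pm1$ or $\pm2$. By Proposition \ref{prop:triangle}, the five triangles have bounded waste.

The triangle $P_2P_3F$, together with the strip beneath it, is a translate of $\Delta_\theta(n-m,h/2)$.

It remains to treat $\Pi$ together with the strip $[0,m]\times[-\theta,0]$. Put $M=m-2$. This region contains the image of the trapezoid
\[
\Big\{0<t<M,\ \ -\theta<u<\frac h2+1-\frac{t+1}M\Big\}
\]
under $(t,u)\mapsto(2+t+2u/h,\ u)$. Indeed, the parts with $u<0$, with $0\le u\le h/2$, and with $u>h/2$ are mapped into the strip, the parallelogram $P_1P_2FE$, and the triangle $EFE'$, respectively. The area left over is $1+2\theta<5$. After a vertical translation, the trapezoid satisfies the hypotheses of Proposition \ref{prop:trapezoid} with $\rho=\theta+h/2-1/M$ and $\Lambda=50$. By \eqref{eq:shear}, its image has bounded waste. Now \eqref{eq:recursion} follows from \eqref{eq:dissect}.
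\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
It suffices to bound $W(c\Sigma)$ for large $c$. Write $c=n+\theta$ with $n$ even and $0\le\theta<2$. Let $h$ be the power of $2$ with $n/40<h\le n/20$. For an even integer $x\in[2n/5,3n/5]$, let $\Theta(x)$ be the trapezoid with vertices
\[
(0,0),\quad(n,0),\quad(x+1,h),\quad(x-1,h).
\]
It consists of a translate of $\Delta(n-x,h)$, a mirror image of $\Delta(x,h)$, and a triangle between them with four boundary lattice points. By Lemma \ref{lem:edge} and Proposition \ref{prop:triangle}, its waste is at most $C\log c$. The same bound holds after we attach the strip $[0,n]\times[-\theta,0]$.

The integral affine map $\varrho(t,u)=(n-t-u,\ t)$ permutes the sides of $n\Sigma$ cyclically. Each $\Theta(x)$ lies in the triangle spanned by the lower side and the centroid of $n\Sigma$. So for any choice of $x_0,x_1,x_2$, the trapezoids $\varrho^i\Theta(x_i)$ do not overlap. We attach the strip of width $\theta$ to the one along the hypotenuse. This strip covers $c\Sigma\setminus n\Sigma$ except for an area $\theta^2/2<2$.

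The six upper vertices $\varrho^i(x_i\pm1,h)$ span a convex hexagon. The part of $n\Sigma$ outside the trapezoids consists of this hexagon and three triangles at the corners. Cutting the hexagon along diagonals, we obtain seven lattice triangles. Those of their edges which lie on a trapezoid have lattice length at most $2$. Each of the other edges joins upper vertices of two different trapezoids. We show that $x_0,x_1,x_2$ can be chosen so that all twelve segments of this type have bounded lattice length.

Choose the $x_i$ independently and uniformly among the even integers in $[2n/5,3n/5]$. Up to the symmetry $\varrho$, such a segment has direction vector
\[
\big(n-h-x_1'-x_0',\ \ x_1'-h\big),\qquad x_i'=x_i\pm1 .
\]
Its lattice length is at most $n$. If an integer $l\le n$ divides both entries, then $x_1$ and $x_0$ lie in prescribed residue classes modulo $l$. This has probability at most $C_0/l^2$ for an absolute constant $C_0$. Fix $l_0$ with $12\,C_0\sum_{l>l_0}l^{-2}<1$. Then with positive probability all twelve lattice lengths are at most $l_0$.

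For such a choice the seven triangles have bounded waste, by Proposition \ref{prop:triangle}. The theorem follows from \eqref{eq:dissect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $m$ as in Theorem \ref{thm:edtmair}, and define $c$ by $mc^2/2=\vol(X,\omega)$. Then $(X,\lambda\omega)$ contains $m$ disjoint balls of any capacity less than $\lambda c$. The definition of $N$ allows an arbitrarily small shrinking, so $N(X,\lambda\omega)\ge mN(B(\lambda c))$. Hence
\[
W(X,\lambda\omega)\le mW(B(\lambda c))\le C\log(2+\lambda).
\]
Given a large $k$, define $\lambda$ by $\lambda^2\vol(X,\omega)=ak+C\log k$. Then $2+\lambda\le k$, and so $N(X,\lambda\omega)\ge k$. Therefore $p_k(X,\omega)\ge ak/(ak+C\log k)$. Enlarging the constant takes care of the remaining $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polydisk}]
We may assume that $A$ and $B$ are large. Write $\lfloor A\rfloor=m+m'$ and $\lfloor B\rfloor=n+n'$ with integers satisfying $|m-m'|\le1$ and $|n-n'|\le1$. The four rectangles
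\begin{gather*}
[0,m]\times[0,B-n],\qquad[m,A]\times[0,n'],\\
[A-m',A]\times[n',B],\qquad[0,A-m']\times[B-n,B]
\end{gather*}
do not overlap. They cover $[0,A]\times[0,B]$ except for the central rectangle $[m,A-m']\times[n',B-n]$, whose area is less than $1$. Each of the four has a side of integer length, and its aspect ratio is bounded in terms of $\Lambda$. Proposition \ref{prop:trapezoid} with constant $f$ applies to each, after exchanging the coordinates if necessary. By \eqref{eq:dissect}, $W(P(A,B))\le C(a,\Lambda)$.

A compact connected surface contains a disk of any smaller area. So the same bound holds for a product of two such surfaces with areas $A$ and $B$. The estimate for $p_k$ follows as in the previous proof, with $\lambda$ defined by $\lambda^2\vol(X)=ak+C$.
\end{proof}

\section{Prospects for sharpening Theorem \ref{thm:ball}}\label{sec:prospects}

Two questions remain. One is whether the waste of the ball is bounded, and the other is whether packing stability holds. We describe where our method stops in each case.

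\subsection{Limitations of dissections into triangles and trapezoids}

In a trapezoid of width $M$ and height $\rho$, the stacks are tilted with slope about $1/\rho$. The collectors must therefore have base area at least of order $M/\rho$. Since they give up a fixed amount of area in the fiber, our construction loses a volume at least of that order. A part of the boundary of lattice length $l$ which is left to lattice triangles adds $l/2$ to the bound of Proposition \ref{prop:triangle}. The next statement shows that these two losses cannot both be smaller than logarithmic.

\begin{proposition}
Suppose that finitely many disjoint trapezoids as in Proposition \ref{prop:trapezoid}, each translated and sheared horizontally, lie in $c\Sigma$ and stand on its lower side. Let $M_i$ and $\rho_i$ be their parameters. If $\sum_iM_i\ge c-l$ with $1\le l\le c$, then
\[
\sum_i\frac{M_i}{\rho_i}\ge\log\frac cl-1 .
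\]
\end{proposition}

\begin{proof}
If $0<u<\rho_i$, the $i$th trapezoid meets the horizontal line at height $u$ in a segment of length $M_i$. That line meets $c\Sigma$ in a segment of length $c-u$. Hence $\sum_{\rho_i\le u}M_i\ge u-l$ for $0<u\le c$. It follows that
\[
\sum_i\frac{M_i}{\rho_i}=\int_0^\infty\frac1{u^2}\sum_{\rho_i\le u}M_i\,du\ \ge\ \int_l^c\frac{u-l}{u^2}\,du\ \ge\ \log\frac cl-1 .\qedhere
\]
\end{proof}

This is a statement about the method and not a lower bound for $W(B(c))$. We do not know whether $W(B(c))$ is bounded.

\subsection{Limitations of the collectors for full packings}

Each time the collectors pass from one tile to the next, they are narrowed over an interval of heights of length comparable to $1/M$. The resulting loss is of order $M^{-2}$ per tile, and the number of tiles is of order $M^2$. So the volume lost in Proposition \ref{prop:trapezoid} stays bounded, but it does not tend to zero. A proof of packing stability along these lines would have to reuse the many small cavities created in this way, and our construction does not do so. What Theorems \ref{thm:general} and \ref{thm:polydisk} do show is that a failure of stability, if there is one, can cost only the volume of $O(\log k)$ of the $k$ polydisks in general, and of a bounded number of them in a product of surfaces.

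\end{document}
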